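\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[round]{natbib}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{example}{Example}
\newtheorem{remark}{Remark}
\DeclareMathOperator{\pa}{pa}
\DeclareMathOperator{\an}{an}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\Corr}{Corr}
\DeclareMathOperator{\Var}{Var}
\newcommand{\G}{\mathcal{G}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\Ev}{\mathcal{E}}
\newcommand{\Cert}{\mathcal{C}}
\newcommand{\E}{\mathbb{E}}

\title{Learning Markov equivalence classes of ancestral graphs\\ without strong faithfulness}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Maximal ancestral graphs (MAGs) represent causal structure when some variables are hidden. Finite sample guarantees for learning their Markov equivalence class assume a form of \emph{strong faithfulness}, which is known to be restrictive. We show that for linear Gaussian MAG models with typical parameters no such assumption is needed. Suppose that each of the $n$ vertices has at most $d$ parents, that the edge weights are drawn independently with polynomially bounded supports and densities, and that the variances are polynomially bounded above and below. Then the equivalence class can be recovered with high probability from $n^{O(d)}$ samples in time $n^{O(d)}$, however many bidirected edges there are. We also prove that $\Omega(n^{2d})$ samples are necessary, so the exponent is optimal up to a constant factor. The algorithm replaces partial correlations by correlations between residuals from two different regressions. Each test involves at most $2d+2$ variables, even when separating sets must have size linear in $n$. For directed acyclic graphs of bounded degree, we show that the sample complexity is $n^2$ up to logarithmic factors.
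\end{abstract}

\section{INTRODUCTION}

A directed acyclic graph (DAG) describes a causal system by drawing an arrow to each variable from its direct causes. If some common causes are unobserved, the conditional independences among the remaining variables are described by a \emph{maximal ancestral graph} (MAG), which also has bidirected edges \citep{RS02}. Graphs with the same independences are \emph{Markov equivalent}, and structure learning aims to find the equivalence class of the graph that generated the data.

The combinatorial side of this problem is well understood. Equivalence of MAGs was characterized by \citet{SR97}, and it can be checked quickly by the methods of \citet{ARS09}, \citet{HE20} and \citet{WBL22}. Given an oracle for conditional independence, the FCI algorithm finds the class \citep{SGS00,Z08}. It requires \emph{faithfulness}, meaning that the distribution has no independences beyond those of the graph. The usual justification is that randomly chosen parameters are faithful with probability one \citep{M95,SGS00}.

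This justification says nothing about how much data is needed, since a weak dependence cannot be told from an independence \citep{RSSW03}. Finite sample results therefore assume \emph{strong faithfulness}, under which the relevant nonzero partial correlations are bounded away from zero \citep{ZS03,KB07,CMKR12}. However, \citet{URBY13} showed that this can fail for most parameter values unless the bound is very small. Hidden variables bring a second difficulty: two nonadjacent vertices with few parents may be separated only by very large sets. So it is natural to ask whether the appeal to random parameters can be made quantitative. Can a sparse causal model with typical parameters be learned with polynomially many samples and in polynomial time?

We answer this for linear Gaussian MAG models. The graph is arbitrary, subject to having at most $d$ parents per vertex, and only the edge weights are random. We give an algorithm that recovers the class using $n^{O(d)}$ samples and time (Theorem \ref{thm:main}), and show that any method needs $\Omega(n^{2d})$ samples (Theorem \ref{thm:lower}). For fixed parameters the same algorithm needs $O(\lambda^{-2}d\log n)$ samples, where $\lambda$ is the smallest of certain correlations on at most $2d+2$ variables (Theorem \ref{thm:fixed}). Neither upper bound restricts the number of children, the number of bidirected edges or the size of separating sets. For DAGs of bounded degree we find the exact exponent, which is two (Theorem \ref{thm:dag}).

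Two observations make this possible. First, if we regress two variables on \emph{different} sets, then every missing edge is revealed by a correlation of low order. Second, the class is determined once we know that a special family of these correlations is nonzero. Each member of the family is carried by a short path, and this lets us bound it from below whatever the rest of the graph looks like.

Section \ref{sec:def} sets up the graphs and the statistical model. The main results are in Section \ref{sec:main}. Section \ref{sec:alg} lists the algorithms, gives their complexity and compares them with earlier ones. Three technical lemmas are proved in the appendix.

\section{DEFINITIONS}\label{sec:def}

\subsection{Graphs}

An \emph{acyclic directed mixed graph} (ADMG) has directed edges ($\to$), bidirected edges ($\leftrightarrow$) and no directed cycle. We write $\pa(v)$ for the parents of $v$ and $\an(v)$ for its ancestors, including $v$. The \emph{skeleton} is the set of adjacent pairs. The \emph{interior} of a path consists of its vertices other than the endpoints. An interior vertex is a \emph{collider} if both of its edges on the path have an arrowhead at it. A \emph{collider path} is one whose interior vertices are all colliders; a single edge counts as a collider path.

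Vertices $a,b\notin S$ are \emph{m-separated} by $S$ if every path between them has a noncollider in $S$ or a collider outside $\an(S)$. Two graphs are \emph{Markov equivalent} if they have the same m-separations.

\begin{definition}
An ADMG is \emph{ancestral} if no bidirected edge joins a vertex to one of its ancestors. It is a \emph{MAG} if, in addition, each nonadjacent pair is m-separated by some set.
\end{definition}

As in the main text of \citet{HE20}, our MAGs have no undirected edges. Throughout, $\G$ is a MAG on a set $\V$ of $n\ge2$ vertices, each with at most $d$ parents, where $d\geq 1$.

\subsection{Linear Models}

A bidirected edge may be given its own parameter, or it may come from a hidden variable that affects many vertices. The next definition covers both cases.

\begin{definition}
An \emph{expansion} of $\G$ is an ADMG $\G^+$ on $\V\cup L$, with $|L|\le n^2$, such that:
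(i) no edge has an arrowhead in $L$;
(ii) the directed edges within $\V$ are those of $\G$;
(iii) $u\leftrightarrow v$ in $\G$ if and only if, in $\G^+$, either $u\leftrightarrow v$ or $u,v$ have a common parent in $L$.
\end{definition}

Give each edge $u\to v$ of $\G^+$ a weight $B_{vu}$, each edge $u\leftrightarrow v$ a weight $\Omega_{uv}=\Omega_{vu}$, and each vertex an error variance $\Omega_{vv}$. All other entries of $B$ and $\Omega$ are zero. Put
\[
\Sigma=(I-B)^{-1}\Omega(I-B)^{-\top}.
\]
Since $\det(I-B)=1$, the entries of $\Sigma$ are polynomials in the weights. If $\Omega$ is positive definite, then $\Sigma$ is the covariance matrix of the solution to $X=BX+e$ with $e\sim\mathcal N(0,\Omega)$. The data are $N$ independent copies of $X_\V$. Taking $\G^+=\G$ gives the usual Gaussian MAG model of \citet{RS02}.

\begin{definition}\label{def:smooth}
Let $M\ge1$. The parameters are \emph{$M$-smooth} if the error variances are fixed numbers that are at least $1/M$, and the edge weights are independent random variables in $[-M,M]$ with densities at most $M$. We write $\Ev$ for the event that $\Omega$ is positive definite and $\Sigma_{vv}\le M$ for all $v\in\V$.
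\end{definition}

The weights need not be identically distributed, and $M$ may grow with $n$. In particular they may be chosen by an adversary and then slightly perturbed, as in the smoothed analysis of \citet{ST04}. The event $\Ev$ is certain if, for example, $M\geq4$, the error variances are one, and the absolute weights of the edges with an arrowhead at any given vertex sum to at most $1/2$.

\subsection{Bipartial Correlations}

For $a\notin P$, let $X_a^P$ be the residual from the population regression of $X_a$ on $X_P$. A \emph{quadruple} $(a,b,P,Q)$ consists of distinct $a,b\in\V$ and sets $P,Q\subseteq\V\setminus\{a,b\}$, which may overlap. It has \emph{order $d$} if $|P|,|Q|\le d$; there are at most $n^{2d+2}$ such quadruples. Its \emph{bipartial correlation} \citep[see][]{TC76} is
\[
r(a,b,P,Q)=\Corr(X_a^P,X_b^Q).
\]
When $P=Q$ this is a partial correlation. We write $\hat r$ for the same function of the sample second moment matrix.

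\begin{definition}
A quadruple $(a,b,P,Q)$ is \emph{linked} if $\G$ has a collider path between $a$ and $b$ whose interior is contained in $P$ or contained in $Q$.
\end{definition}

\begin{definition}
A set $\Cert$ of quadruples is a \emph{certificate} for $\G$ if it contains $(a,b,\pa(a),\pa(b))$ whenever $a,b$ are nonadjacent, and contains no linked quadruple.
\end{definition}

A certificate may contain or omit any other quadruple. Hence most weak dependences can be mistaken for zero without harm.

\begin{example}\label{ex:long}
Take the MAG with edges
\[
s_m\to\cdots\to s_1\to a,\qquad t_m\to\cdots\to t_1\to b,\qquad
a\leftrightarrow t_i\leftarrow x_i\to s_i\leftrightarrow b\quad(1\le i\le m).
\]
It has $n=3m+2$ and $d=2$. On the displayed path through $x_i$, both colliders are ancestors of an endpoint. It follows that every set that m-separates $a$ and $b$ contains all of $x_1,\dots,x_m$. By contrast, Proposition \ref{prop:zero} below gives $r(a,b,\{s_1\},\{t_1\})=0$, a constraint on four variables.
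\end{example}

\section{LEARNING THE EQUIVALENCE CLASS}\label{sec:main}

\subsection{Previous Work}

Call a path $\langle a,q_1,\dots,q_m,v,b\rangle$, with $m\ge0$, a \emph{key path} if $a,b$ are nonadjacent and each $q_i$ is both a collider on the path and a parent of $b$. For $m=0$ this is an unshielded triple, and for $m\ge1$ it is a discriminating path for $v$. \citet{SR97} showed that two MAGs are Markov equivalent exactly when they have the same skeleton and agree on whether $v$ is a collider on each key path that they share. We use the following constructive version.

\begin{theorem}[\citealp{ARSZ05}; \citealp{Z08}]\label{thm:known}
There is a polynomial time procedure that, given the skeleton of $\G$, returns a MAG Markov equivalent to $\G$. It uses no other information except the answers to questions of the form `is $v$ a collider on this key path of $\G$?'
\end{theorem}

The procedure applies the FCI rules $\mathcal R0$--$\mathcal R4$ and completes the orientation as in Theorem 2 of \citet{Z08}. Only $\mathcal R0$ and $\mathcal R4$ consult a separating set, and they do so in order to answer the question above.

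\subsection{Learning MAGs}

Our main theorem concerns Algorithm 1, which is listed in Section \ref{sec:alg}. It receives the data, the bound $d$ and a confidence parameter $\eta\in(0,1/2)$. It does not need to know $M$, $L$ or the distribution of the weights. The letters $C,C_0,C_1,C_2$ denote absolute constants.

\begin{theorem}\label{thm:main}
Let $\G$ be any MAG with $n$ vertices and at most $d$ parents per vertex, and let the data come from any expansion of $\G$ with $M$-smooth parameters. If
\[
N\ge (nM)^{Cd}\,\eta^{-25},
\]
then the probability that $\Ev$ holds and Algorithm 1 fails to return a MAG Markov equivalent to $\G$ is at most $\eta$. The algorithm uses $O(Nn^2)+n^{2d+O(1)}$ arithmetic operations.
\end{theorem}

The probability is over both the weights and the sample. We also obtain a bound for fixed parameters, which allows $n$ to be much larger than $N$.

\begin{theorem}\label{thm:fixed}
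Fix parameters with $\Omega$ positive definite, and suppose that $|r|\ge\lambda$ for every linked quadruple of order $d$, where $0<\lambda\le1$. If $N\ge C\lambda^{-2}(d\log n+\log(1/\eta))$, then Algorithm 1 returns a MAG Markov equivalent to $\G$ with probability at least $1-\eta/2$.
\end{theorem}

The proofs rest on three propositions. The first is a standard property of Gaussian ancestral graph models \citep[Section 8]{RS02}.

\begin{proposition}\label{prop:zero}
If $a,b$ are nonadjacent in $\G$, then $r(a,b,\pa(a),\pa(b))=0$, where parents are taken in $\G$.
\end{proposition}

\begin{proof}
For $v\in\V$ put $\varepsilon_v=e_v+\sum_{h\in L}B_{vh}e_h$, so that $X_v=\sum_{u\in\pa(v)}B_{vu}X_u+\varepsilon_v$. For $u\ne v$, we have $\Cov(\varepsilon_u,\varepsilon_v)=0$ unless $u\leftrightarrow v$ in $\G$. If $u\in\pa(v)$, then $X_u$ is a linear combination of the $\varepsilon_w$ with $w\in\an(v)\setminus\{v\}$. As $\G$ is ancestral, $X_u$ is uncorrelated with $\varepsilon_v$. Hence $X_v^{\pa(v)}=\varepsilon_v$, and the result follows.
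\end{proof}

The second reads the class from a certificate. It follows the pattern of Propositions 3.3 and 3.4 of \citet{HE20}, who recognize a collider by the absence of any separating set that contains it.

\begin{proposition}\label{prop:cert}
Let $\Cert$ be a certificate for $\G$.
\begin{enumerate}
\item[(i)] Vertices $a,b$ are nonadjacent if and only if $\Cert$ contains some $(a,b,P,Q)$.
\item[(ii)] Let $\langle a,q_1,\dots,q_m,v,b\rangle$ be a key path with interior $U$. Then $v$ is a noncollider on it if and only if $\Cert$ contains some $(a,b,P,Q)$ with $U\subseteq P$ or $U\subseteq Q$.
\end{enumerate}
\end{proposition}

\begin{proof}
For (i), a nonadjacent pair appears in $\Cert$ by definition, while every quadruple on an adjacent pair is linked.

For (ii), if $v$ is a collider then the key path is a collider path. Every quadruple of the stated form is then linked, and so is not in $\Cert$. Suppose that $v$ is a noncollider. If $m=0$, then $v\in\pa(a)$ or $v\in\pa(b)$. If $m\ge1$, then $v\to b$ or $v\to q_m\to b$. In either case $v$ is an ancestor of $b$ adjacent to $b$, so $v\to b$ and $U\subseteq\pa(b)$. Thus $(a,b,\pa(a),\pa(b))$ has the stated form.
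\end{proof}

The third proposition takes the place of strong faithfulness.

\begin{proposition}\label{prop:anti}
For $M$-smooth parameters, every linked quadruple of order $d$ satisfies
\[
\Pr\bigl(\Ev\text{ holds and }|r(a,b,P,Q)|\le\delta\bigr)\le(nM)^{C_1d}\,\delta^{1/12}\qquad\text{for all }\delta>0.
\]
\end{proposition}

Proofs of generic faithfulness show that a polynomial is nonzero by evaluating it at a point where only a connecting path is active \citep{M95}. We make this quantitative by travelling to such a point in $O(d)$ steps, during each of which the polynomial has degree at most six. The cost of a step is given by the next lemma, an elementary inequality of the type studied by \citet{CW01}.

\begin{lemma}\label{lem:poly}
Let $g$ be a real polynomial of total degree at most $6$ in $m$ variables. Let $x$ have independent coordinates in $[-M,M]$ with densities at most $M$, where $M\geq1$. Then for every $y\in[-M,M]^m$,
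\[
\E\,|g(x)|^{-1/12}\le 27M(m+1)^4\,|g(y)|^{-1/12},
\]
with the convention $0^{-1/12}=\infty$.
\end{lemma}

\begin{proof}[Proof of Proposition \ref{prop:anti}]
Let $W=P\cup Q\cup\{a,b\}$, so that $|W|\le2d+2$, and let
\[
f=\det\Sigma_{PP}\,\det\Sigma_{QQ}\,\Cov(X_a^P,X_b^Q).
\]
Empty determinants equal one. On $\Ev$, Hadamard's inequality bounds each of the two determinants by $M^d$, and each residual has variance at most $M$. Therefore
\begin{equation}\label{eq:fr}
|f|\le M^{2d+1}\,|r(a,b,P,Q)|\qquad\text{on }\Ev.
\end{equation}
Write $P'=P\cup\{a\}$ and $Q'=Q\cup\{b\}$. Cramer's rule for the two regressions gives
\begin{equation}\label{eq:cramer}
f=\sum_{u\in P'}\sum_{v\in Q'}\pm\det\Sigma_{P,P'\setminus\{u\}}\;\Sigma_{uv}\;\det\Sigma_{Q,Q'\setminus\{v\}}.
\end{equation}
This defines $f$ as a polynomial in the weights, whether or not $\Ev$ holds.

\emph{Degrees.} We partition the edges of $\G^+$ that have an arrowhead in $W$ into at most $2|W|$ blocks. For each $v\in W$, the directed edges into $v$ form one block. Assign each bidirected edge that meets $W$ to one of its endpoints in $W$; the edges assigned to $v$ form another block. Each block has fewer than $2n^2$ edges.

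Put $T=(I-B)^{-1}$. By the Cauchy--Binet formula, any minor of $\Sigma$ can be written as
\[
\det\Sigma_{JJ'}=\sum_{R,R'}\det T_{JR}\,\det\Omega_{RR'}\,\det T_{J'R'}.
\]
Since $\det(I-B)=1$, Jacobi's identity shows that each minor of $T$ is, up to sign, a minor of $I-B$. It therefore has degree at most one in row $v$ of $B$. A minor of $\Omega$ has degree at most two in the entries of row and column $v$. So every minor of $\Sigma$ has total degree at most two in the weights of any one block. By \eqref{eq:cramer}, $f$ has total degree at most six in each block.

\emph{A reference point.} By symmetry, suppose that $\G$ has a collider path between $a$ and $b$ with interior in $Q$. Let $\pi=\langle u_0,\dots,u_{k+1}\rangle$ be a shortest one, with $u_0=a$ and $u_{k+1}=b$. Realize each edge of $\pi$ in $\G^+$, either by the same edge or by a fork $u_i\leftarrow h\to u_{i+1}$ with $h\in L$. No $h$ is used twice. Indeed, if it were used for the edges starting at $u_i$ and $u_j$, with $i<j$, then $u_i\leftrightarrow u_{j+1}$ would be an edge of $\G$ and $\pi$ could be shortened.

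All the chosen edges belong to blocks. Let $y$ give them weight $\tau=1/(4M)$, and give every other edge in the blocks weight zero. At $y$, the matrix $\Sigma_{WW}$ does not depend on the weights outside the blocks, and it has three properties.
\begin{enumerate}
\item[(a)] Its off-diagonal entries vanish except between consecutive vertices of $\pi$, because all interior vertices of $\pi$ are colliders.
\item[(b)] Each $\Sigma_{u_iu_{i+1}}$ is at least $1/(16M^3)$. It equals $\tau$ for a bidirected edge, $\tau$ times an error variance for a directed edge, and $\tau^2\Omega_{hh}$ for a fork.
\item[(c)] Its eigenvalues are at least $1/(8M)$. Those of $\Omega_{WW}$ are at least $1/M-2\tau=1/(2M)$, the forks add a positive semidefinite term, and $\|I-B_{WW}\|\le2$.
\end{enumerate}
A vertex of $P\setminus Q$ is not on $\pi$, so by (a) the residual $X_b^Q$ is uncorrelated with all of $X_P$. Hence $\Cov(X_a^P,X_b^Q)=\Cov(X_a,X_b^Q)$, and
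\[
|f(y)|=\det\Sigma_{PP}\;|\det\Sigma_{Q\cup\{a\},Q\cup\{b\}}|.
\]
The submatrix with rows $u_0,\dots,u_k$ and columns $u_1,\dots,u_{k+1}$ is triangular. So the last factor is the product of the $\Sigma_{u_iu_{i+1}}$ and of the variances of those vertices of $Q$ that are not on $\pi$. By (b) and (c),
\begin{equation}\label{eq:ref}
|f(y)|\ge(16M^3)^{-(2d+1)}.
\end{equation}

\emph{Comparison.} Replace the random weights by their values in $y$, one block at a time. At each step, condition on all the weights outside that block and apply Lemma \ref{lem:poly}. With \eqref{eq:ref} this gives
\[
\E|f|^{-1/12}\le\bigl(27M(2n^2)^4\bigr)^{4d+4}\,(16M^3)^{(2d+1)/12}.
\]
By \eqref{eq:fr} and Markov's inequality, the probability in the statement is at most $(M^{2d+1}\delta)^{1/12}\,\E|f|^{-1/12}$. This has the required form because $nM\ge2$.
\end{proof}

It remains to control the sampling error. The next bound does not involve the condition number of $\Sigma$.

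\begin{lemma}\label{lem:est}
There is a constant $C_0$ such that the following holds whenever $\Omega$ is positive definite. If
\begin{equation}\label{eq:t}
t=C_0\sqrt{\frac{d\log n+\log(1/\eta)}{N}}
\end{equation}
is at most $1/2$, then with probability at least $1-\eta/2$ every quadruple of order $d$ has $|\hat r-r|\le t$.
\end{lemma}

Algorithm 1 collects in a set $\hat\Cert$ the quadruples of order $d$ with $|\hat r|\le t$. It then runs the procedure of Theorem \ref{thm:known}, using Proposition \ref{prop:cert} to find the skeleton and to answer the questions.

\begin{proof}[Proof of Theorem \ref{thm:fixed}]
For $C>4C_0^2$ we have $t<\lambda/2\le1/2$. Suppose that the event in Lemma \ref{lem:est} holds. Then $\hat\Cert$ contains no linked quadruple. By Proposition \ref{prop:zero} it contains $(a,b,\pa(a),\pa(b))$ for every nonadjacent pair. So it is a certificate, and the output is correct by Proposition \ref{prop:cert} and Theorem \ref{thm:known}.
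\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Take $\lambda=\eta^{12}(nM)^{-C_2d}$. By Proposition \ref{prop:anti}, the probability that $\Ev$ holds and some linked quadruple of order $d$ has $|r|\le\lambda$ is at most
\[
n^{2d+2}(nM)^{C_1d}\lambda^{1/12}.
\]
This is at most $\eta/2$ when $C_2$ is large enough. For all other weights in $\Ev$, Theorem \ref{thm:fixed} bounds the probability of failure by $\eta/2$; its condition on $N$ follows from $N\ge(nM)^{Cd}\eta^{-25}$ when $C$ is large enough. The operations are counted in Section \ref{sec:cost}.
\end{proof}

\subsection{A Lower Bound For MAGs}

The exponent in Theorem \ref{thm:main} must grow linearly with $d$, even if computation is unlimited.

\begin{theorem}\label{thm:lower}
Fix $d\ge1$ and let $N=o(n^{2d})$. For all large $n$ and every estimator, there is a MAG $\G$ with $n$ vertices and at most $d$ parents per vertex, and there are $1600n$-smooth parameters on $\G$ for which $\Ev$ is certain, such that the estimator gets the skeleton wrong with probability at least $2/5$.
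\end{theorem}

There are about $n^d$ ways to explain a covariance by $d$ common parents, and together they imitate an edge with a continuous weight. Our graphs are built on the complete bipartite skeleton considered by \citet{URBY13}. The second moment argument is a version of the one used for random subset sums by \citet{IN96}.

\begin{proof}
Let $k=\lfloor(n-2)/d\rfloor$ and $\theta=1/(4\sqrt n)$. Take two vertices $a,b$ and a set $A$ made of $d$ disjoint groups of $k$ further vertices. Any remaining vertices are isolated. Let $P$ contain one vertex from each group. The graph $\G^0_P$ has edges $a\leftarrow i\to b$ for $i\in P$, and $a\leftrightarrow i\leftrightarrow b$ for $i\in A\setminus P$. The graph $\G^1_P$ has the additional edge $a\leftrightarrow b$. Both are ancestral. They are maximal because two vertices of $A$ are m-separated by $\emptyset$, and $a,b$ are m-separated by $P$ in $\G^0_P$.

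Give the edges between $i$ and $a,b$ weights $x_i,y_i$ that are uniform on $[\theta/2,\theta]$. Give $a\leftrightarrow b$ weight $\theta^2\zeta$, with $\zeta$ uniform on $[0.01,0.02]$; in $\G^0_P$ put $\zeta=0$. Let $\Omega_{aa},\Omega_{bb}\in[1,2]$, and let the other error variances be one. These parameters are $1600n$-smooth. Writing $u_i=x_iy_i/\theta^2$, we have $\Sigma_{AA}=I$ and
\begin{gather*}
\Sigma_{ia}=x_i,\qquad \Sigma_{ib}=y_i,\qquad \Sigma_{ab}=\theta^2\Bigl(\zeta+\sum_{i\in P}u_i\Bigr),\\
\Sigma_{aa}=\Omega_{aa}+\sum_{i\in P}x_i^2,\qquad \Sigma_{bb}=\Omega_{bb}+\sum_{i\in P}y_i^2.
\end{gather*}
For large $n$, the off-diagonal parts of $\Omega$ and $\Sigma$ have operator norm at most $\sqrt{2n}\,\theta+(d+1)\theta^2<1/2$. Hence $\Ev$ is certain.

Now choose $P$, $\Omega_{aa}$ and $\Omega_{bb}$ uniformly and independently. Let $\mu_j$ be the resulting law of the data under $\G^j_P$, for $j=0,1$. We show that the total variation distance between $\mu_0$ and $\mu_1$ is at most $0.08+o(1)$. Any rule for deciding whether $a,b$ are adjacent then has average error at least $0.46-o(1)$. Some choice of $j$, $P$ and the two variances does at least as badly, which proves the theorem. We modify each $\mu_j$ three times, at a cost of $o(1)$ in total variation each time.

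First let $\Delta=k^{1-d}$, and round $\Sigma_{ab}$ down to $\theta^2\Delta J$, where
\[
J=J_P=\Bigl\lfloor\Delta^{-1}\Bigl(\zeta+\sum_{i\in P}u_i\Bigr)\Bigr\rfloor.
\]
Both the original and the rounded matrix have eigenvalues at least $1/2$. So the Kullback--Leibler divergence between the two laws of the sample is $O(N\theta^4\Delta^2)=O(Nn^{-2d})=o(1)$, and Pinsker's inequality applies.

Next replace $\Sigma_{aa},\Sigma_{bb}$ by $\Omega_{aa},\Omega_{bb}$. Conditionally on $P$ and the weights, this shifts two uniform variables on $[1,2]$ by at most $d\theta^2$ each. It costs at most $2d\theta^2=o(1)$.

Finally replace $J$ by a variable with the same law that is independent of $(x,y)$. To bound the cost, fix $\zeta$ and let $p_\ell=\Pr(J=\ell\mid x,y)$. Let $P'$ be an independent copy of $P$. For fixed disjoint sets $P,P'$, the variables $J_P,J_{P'}$ are independent. Given $y_i$, the variable $u_i$ is uniform on an interval of length at least $1/4$. So for fixed $P\ne P'$, we have $J_P=J_{P'}$ with probability at most $4\Delta$. It follows that
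\[
\sum_\ell\Var p_\ell\le\Pr(P\cap P'\ne\emptyset,\ J_P=J_{P'})\le k^{-d}+\frac dk\,4\Delta=\frac{(4d+1)\Delta}{k}.
\]
There are at most $(d+2)/\Delta$ possible values of $J$. By the Cauchy--Schwarz inequality the cost is at most
\[
\E\sum_\ell|p_\ell-\E p_\ell|\le\sqrt{(d+2)(4d+1)/k}=o(1),
\]
uniformly in $\zeta$.

After these changes the two laws differ only through the marginal law of $J$. Shifting one of the $u_i$ by $\zeta$ changes its law by at most $4\zeta\le0.08$ in total variation. The same bound therefore holds for $J$.
\end{proof}

\subsection{Learning DAGs}

Without confounding, and with a bound on the number of neighbours, the exponent no longer depends on $d$.

\begin{theorem}\label{thm:dag}
Fix $D$, $M$ and $\eta$.
\begin{enumerate}
\item[(i)] There is a constant $K=K(D,M,\eta)$ with the following property. Let $\G=\G^+$ be a DAG of maximum degree at most $D$, with $M$-smooth parameters. If $N\ge Kn^2\log^3n$, then the probability that $\Ev$ holds and Algorithm 2 fails to find the Markov equivalence class is at most $\eta$.
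\item[(ii)] If $N=o(n^2)$, then for every estimator there are DAGs of maximum degree at most one, with $2$-smooth parameters and $\Ev$ certain, on which its probability of success tends to zero.
\end{enumerate}
\end{theorem}

Ordinary partial correlations are enough here. In a DAG, $(a,b,S,S)$ is linked exactly when $a,b$ are adjacent or have a common child in $S$. For these quadruples Proposition \ref{prop:anti} can be sharpened, with no bound on $|S|$.

\begin{lemma}\label{lem:dag}
In the setting of Theorem \ref{thm:dag}(i), if $(a,b,S,S)$ is linked and $0<\delta<1/2$, then
\[
\Pr\bigl(\Ev\text{ holds and }|r(a,b,S,S)|\le\delta\bigr)=O(\delta\log(1/\delta)),
\]
with a constant that depends only on $D$ and $M$.
\end{lemma}

\begin{proof}[Proof of Theorem \ref{thm:dag}]
For (i), recall that the \emph{moral graph} joins two vertices when they are adjacent or have a common child. Its degrees are at most $D^2$. Algorithm 2 first tests each pair $a,b$ given $\V\setminus\{a,b\}$. This partial correlation is linked for moral edges and is zero for other pairs. For each moral edge $a,b$, it then tests all sets $S\subseteq\V\setminus\{a,b\}$ consisting of moral neighbours of $a$ or $b$.

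If the first stage is correct, the list of tests is determined by $\G$. It has $O(n^2)$ members, of which $O(n)$ are linked. Take $\delta=c/(n\log n)$ with $c=c(D,M,\eta)$ small. By Lemma \ref{lem:dag}, the probability that $\Ev$ holds and one of the linked members has $|r|\le\delta$ is at most $\eta/2$.

A Gaussian sample partial correlation given $S$ has the law of an ordinary sample correlation from $N-|S|$ observations \citep{F24}. Apply the proof of Lemma \ref{lem:est} with $P=Q=\emptyset$. When $K$ is large, it shows that with probability at least $1-\eta/2$ every estimate in the list has error at most $\delta/2$. Thresholding at $\delta/2$ then accepts every zero correlation in the list and rejects every linked one.

In that case the moral graph is correct. A nonadjacent pair $a,b$ is separated by $\pa(a)$ or by $\pa(b)$, so the skeleton is also correct. For an unshielded triple $\langle a,v,b\rangle$, some set that truly separates $a,b$ is accepted at one of the two stages. If $v$ is a noncollider, this set contains $v$. If $v$ is a collider, every tested set that contains $v$ is rejected. So the unshielded colliders are correct, and with the skeleton they determine the class \citep{VP90}.

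For (ii), take $\lfloor n/2\rfloor$ disjoint ordered pairs, and join each by a directed edge independently with probability $1/2$. Use unit error variances and weights uniform on $[-1,1]$. A weight $\beta$ has $|\beta|\le N^{-1/2}$ with probability $N^{-1/2}$. For such $\beta$, the sample on that pair has divergence $N\beta^2/2\le1/2$ from a sample with no edge, so their total variation distance is at most $1/2$. Hence the Bayes error for each pair is at least $N^{-1/2}/4$. The pairs are independent, so the average probability of success is at most $(1-N^{-1/2}/4)^{\lfloor n/2\rfloor}$. This tends to zero.
\end{proof}

\section{ALGORITHM}\label{sec:alg}

\subsection{MAGs}

\begin{center}
\fbox{\begin{tabular}{rp{0.78\textwidth}}
\multicolumn{2}{l}{\textbf{Algorithm 1}: learn the class of a MAG}\\[2pt]
\textbf{Input}: & $N$ observations of $X_\V$, and $d$, $\eta$\\
\textbf{Output}: & A MAG on $\V$\\
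1 & compute the sample second moments, and $t$ from \eqref{eq:t};\\
2 & $\hat\Cert=\{(a,b,P,Q)\text{ of order }d:\ |\hat r(a,b,P,Q)|\le t\}$;\\
3 & join $a$ and $b$ whenever $\hat\Cert$ contains no $(a,b,P,Q)$;\\
4 & run the procedure of Theorem \ref{thm:known} on this skeleton;\\
5 & \quad \textbf{for} each question about a key path from $a$ to $b$ with interior $U$:\\
6 & \qquad \textbf{if} some $(a,b,P,Q)\in\hat\Cert$ has $U\subseteq P$ or $U\subseteq Q$, answer `noncollider';\\
7 & \qquad \textbf{else} answer `collider';\\
8 & \textbf{return} the resulting graph
\end{tabular}}
\end{center}

If $\hat\Cert$ is not a certificate, the answers may be inconsistent. We stop and report failure if the procedure cannot finish within its time bound.

\subsection{Complexity Of Algorithm 1}\label{sec:cost}

Line 1 takes $O(Nn^2)$ operations. Line 2 computes at most $n^{2d+2}$ correlations, at a cost of $O(d^3)$ each, and line 3 makes one pass through the result. Line 4 takes polynomial time with an exponent that does not depend on $d$, and each of its questions is answered by scanning at most $n^{2d}$ quadruples. As we may take $d\le n$, the total is $O(Nn^2)+n^{2d+O(1)}$.

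\subsection{DAGs}

Let $\delta$ be as in the proof of Theorem \ref{thm:dag}. A tested set $S$ is \emph{accepted} for $a,b$ if $|\hat r(a,b,S,S)|\le\delta/2$.

\begin{center}
\fbox{\begin{tabular}{rp{0.78\textwidth}}
\multicolumn{2}{l}{\textbf{Algorithm 2}: learn the class of a DAG}\\[2pt]
\textbf{Input}: & $N$ observations of $X_\V$, and $D$, $\delta$\\
\textbf{Output}: & A skeleton and its unshielded colliders\\
1 & form $\mathcal U$ by joining $a,b$ unless $\V\setminus\{a,b\}$ is accepted for them;\\
2 & \textbf{if} $\mathcal U$ has a vertex of degree above $D^2$, report failure;\\
3 & \textbf{for} each edge $a,b$ of $\mathcal U$:\\
4 & \quad test each $S\subseteq\V\setminus\{a,b\}$ made of neighbours of $a$ or $b$ in $\mathcal U$;\\
5 & let the skeleton consist of the pairs with no accepted set;\\
6 & call an unshielded triple $\langle a,v,b\rangle$ a collider if no set accepted for $a,b$ contains $v$;\\
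7 & \textbf{return} the skeleton and these colliders
\end{tabular}}
\end{center}

Line 1 needs one matrix inversion, and for fixed $D$ the loop makes $O(n)$ tests of bounded size. The total cost is $O(Nn^2+n^3)$. Searching within Markov blankets in this way is standard \citep{MT99}; what is new is the sample size in Theorem \ref{thm:dag}.

\subsection{Comparison To Previous Algorithms}

Several results count calls to an exact independence oracle. \citet{CMH13} need polynomially many when the total degree of the MAG is bounded. The bound of \citet{AMGK21} is exponential in the size of a bidirected component together with its parents. For DAGs, see \citet{FZU26}. These counts do not say how weak the tested dependences can be. Moreover, Example \ref{ex:long} shows that the separating sets sought by such methods can have size linear in $n$ when $d=2$.

\citet{CMKR12} prove high-dimensional consistency of FCI under strong faithfulness and a bound on the sizes of its Possible-D-SEP sets. Their RFCI algorithm needs less sparsity, but it can return a graph with extra edges. \citet{CDS23} use small conditioning sets, under restrictions on short paths and a lower bound on the relevant dependences. Theorem \ref{thm:fixed} recovers the whole class with no graphical assumption except the bound on parents. Its signal condition concerns different correlations from strong faithfulness, and Theorem \ref{thm:main} removes the need to assume it.

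For DAGs, \citet{GB13} replace strong faithfulness by a condition on the regression coefficients in all orderings. \citet{URBY13} and \citet{LUSB14} study the volume of the parameters for which a partial correlation is small, with upper bounds and asymptotic formulae whose constants depend on the graph. Proposition \ref{prop:anti} and Lemma \ref{lem:dag} are uniform over graphs, which is what gives polynomial sample sizes. Constraints on covariances between residuals also appear in the study of algebraic equivalence by \citet{OM17}. We know of no earlier proof that they yield an efficient learning algorithm for MAGs.

\begin{remark}
Theorem \ref{thm:main} requires the random weights to be placed on the MAG or on one of its expansions. The margin of an arbitrary linear DAG model also lies in a Gaussian MAG model, but it can occupy a special position there. For instance, an edge added to make an ancestral graph maximal has weight zero. Such models are not covered by Theorem \ref{thm:main}, and we have not treated selection variables. We have also not tried to optimize the constant $C$.
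\end{remark}

\appendix

\section{Proofs from Section 3}

\begin{proof}[Proof of Lemma \ref{lem:poly}]
Assume that $g(y)\ne0$, and let $0<s\le1$. If $p$ is a nonzero polynomial of degree at most six in one variable, then $p'(z)/p(z)=\sum_i(z-z_i)^{-1}$, where the $z_i$ are its complex roots. So $|p'(z)|\le(6/s)|p(z)|$ for all real $z$ outside a set of length at most $12s$. This inequality also holds when $p=0$.

Apply this to each partial derivative of $g$ of order at most five, including $g$ itself, as a function of each coordinate with the others held fixed. There are at most $(m+1)^6$ cases. Thus, outside an event of probability at most $12M(m+1)^6s$, every partial derivative of order $j$ at $x$ has absolute value at most $(6/s)^j|g(x)|$. Since $\|y-x\|_1\le2mM$, Taylor's formula then gives
\[
|g(y)|\le|g(x)|\sum_{j=0}^6\frac{(12mM/s)^j}{j!}\le3\Bigl(\frac{12mM}{s}\Bigr)^6|g(x)|\le\Bigl(\frac{15mM}{s}\Bigr)^6|g(x)|.
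\]
Put $Y=|g(y)/g(x)|^{1/6}$ and $A=180M^2(m+1)^7$. We have shown that $\Pr(Y>u)\le A/u$ for $u\ge15mM$, and for smaller $u>0$ this is trivial. Hence
\[
\E\,Y^{1/2}\le\int_0^\infty\min(1,A/u^2)\,du=2\sqrt A\le27M(m+1)^4.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:est}]
Put $\epsilon=t/10\le1/20$. For a quadruple of order $d$, let $W=P\cup Q\cup\{a,b\}$. On linear forms in $X_W$, let $\langle\cdot,\cdot\rangle$ be the inner product given by the covariance, with norm $\|\cdot\|$, and let $\langle\cdot,\cdot\rangle'$ be its sample version.

For an $N\times k$ standard Gaussian matrix $Z$, with probability at least $1-2e^{-s^2}$ we have $\|Z^\top Z/N-I\|=O(\gamma+\gamma^2)$, where $\gamma=(\sqrt k+s)/\sqrt N$ \citep[Theorem 4.6.1]{V18}. Apply this after whitening $X_W$, and take a union bound over the at most $n^{2d+2}$ sets $W$. If $C_0$ is large enough, then with probability at least $1-\eta/2$,
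\begin{equation}\label{eq:iso}
|\langle u,v\rangle'-\langle u,v\rangle|\le\epsilon\|u\|\|v\|
\end{equation}
for every such $W$ and all linear forms $u,v$ in $X_W$.

Let $u$ and $v$ be $X_a^P$ and $X_b^Q$ scaled to have norm one, so that $r=\langle u,v\rangle$. Let $u',v'$ be the residuals from the sample regressions, scaled by the same factors. Then $u'=u+p$, where $p$ is a linear form in $X_P$, $\langle u,p\rangle=0$ and $\langle u',p\rangle'=0$. By \eqref{eq:iso},
\[
(1-\epsilon)\|p\|^2\le\langle p,p\rangle'=-\langle u,p\rangle'\le\epsilon\|p\|.
\]
So $\|u'-u\|\le\kappa$, where $\kappa=\epsilon/(1-\epsilon)$, and likewise $\|v'-v\|\le\kappa$. Therefore
\[
|\langle u',v'\rangle'-r|\le\epsilon(1+\kappa)^2+2\kappa+\kappa^2\le4\epsilon.
\]
In the same way, $\langle u',u'\rangle'$ and $\langle v',v'\rangle'$ are within $4\epsilon$ of one. Hence $|\hat r-r|\le8\epsilon/(1-4\epsilon)\le10\epsilon=t$.
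\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:dag}]
Implied constants depend only on $D$ and $M$. Write $\omega_u=\Omega_{uu}$. Since $\omega_u\le\Sigma_{uu}$, we may assume that every $\omega_u\le M$; otherwise $\Ev$ is impossible. Let $F=\Omega^{-1/2}(I-B)$, so that $\Sigma^{-1}=F^\top F$. Its column $F_u$ has norm $O(1)$ and involves only the weights of edges out of $u$.

Let $R=\V\setminus(S\cup\{a,b\})$, and let $\Pi$ project onto the orthogonal complement of the columns $F_u$ with $u\in R$. By the Schur complement formula, the inverse covariance matrix of $X_{\V\setminus R}$ has entries $F_u^\top\Pi F_w$. Hence, with $g=F_a^\top\Pi F_b$,
\[
|g|=\|\Pi F_a\|\,\|\Pi F_b\|\,|r(a,b,S,S)|=O(|r(a,b,S,S)|).
\]

If $a,b$ are adjacent, assume that $a\to b$ and put $v=b$. Otherwise let $v\in S$ be a common child. Since $v\notin R$, row $v$ of $F^{-1}$ lies in the range of $\Pi$. This row has squared norm $\Sigma_{vv}$, and its $v$th entry is $\sqrt{\omega_v}$. It follows that $\Pi_{vv}\ge\omega_v/\Sigma_{vv}$, which is at least $M^{-2}$ on $\Ev$.

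Condition on all the weights except those of edges out of $a$ or $b$. This fixes $\Pi$, and we may assume that $\Pi_{vv}\ge M^{-2}$. The function $g$ is affine in $B_{va}$, with slope
\[
h=-\omega_v^{-1/2}(\Pi F_b)_v.
\]
In turn, $h$ is an affine function of the at most $D$ weights of edges out of $b$. One of its coefficients has absolute value $\Pi_{vv}/\omega_v\ge M^{-3}$: the constant term if $v=b$, and the coefficient of $B_{vb}$ otherwise. So either some weight has a coefficient of absolute value at least $1/(2DM^4)$, or else $|h|\ge1/(2M^3)$ always. In both cases $\Pr(|h|\le s)=O(s)$ for all $s>0$. Integrating first over $B_{va}$ gives
\[
\Pr(|g|\le s)\le\E\min(1,2Ms/|h|)=O(s\log(1/s))\qquad\text{for }0<s<1/2.
\]
The lemma follows on taking $s$ to be a constant multiple of $\delta$.
\end{proof}

\begin{thebibliography}{99}

\bibitem[Akbari et~al.(2021)]{AMGK21}
S.~Akbari, E.~Mokhtarian, A.~Ghassami and N.~Kiyavash. Recursive causal structure learning in the presence of latent variables and selection bias. In \emph{NeurIPS}, 2021.

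\bibitem[Ali et~al.(2005)]{ARSZ05}
R.~A. Ali, T.~S. Richardson, P.~Spirtes and J.~Zhang. Towards characterizing Markov equivalence classes for directed acyclic graphs with latent variables. In \emph{UAI}, 2005.

\bibitem[Ali et~al.(2009)]{ARS09}
R.~A. Ali, T.~S. Richardson and P.~Spirtes. Markov equivalence for ancestral graphs. \emph{Annals of Statistics}, 37, 2009.

\bibitem[Carbery and Wright(2001)]{CW01}
A.~Carbery and J.~Wright. Distributional and $L^q$ norm inequalities for polynomials over convex bodies in $\mathbb R^n$. \emph{Mathematical Research Letters}, 8, 2001.

\bibitem[Chen et~al.(2023)]{CDS23}
W.~Chen, M.~Drton and A.~Shojaie. Causal structural learning via local graphs. \emph{SIAM Journal on Mathematics of Data Science}, 5, 2023.

\bibitem[Claassen et~al.(2013)]{CMH13}
T.~Claassen, J.~M. Mooij and T.~Heskes. Learning sparse causal models is not NP-hard. In \emph{UAI}, 2013.

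\bibitem[Colombo et~al.(2012)]{CMKR12}
D.~Colombo, M.~H. Maathuis, M.~Kalisch and T.~S. Richardson. Learning high-dimensional directed acyclic graphs with latent and selection variables. \emph{Annals of Statistics}, 40, 2012.

\bibitem[Fisher(1924)]{F24}
R.~A. Fisher. The distribution of the partial correlation coefficient. \emph{Metron}, 3, 1924.

\bibitem[Franquesa~Mon\'es et~al.(2026)]{FZU26}
M.~Franquesa~Mon\'es, J.~Zhang and C.~Uhler. On the number of conditional independence tests in constraint-based causal discovery. arXiv:2603.21844, 2026.

\bibitem[Hu and Evans(2020)]{HE20}
Z.~Hu and R.~J. Evans. Faster algorithms for Markov equivalence. In \emph{UAI}, 2020. arXiv:2007.02310.

\bibitem[Impagliazzo and Naor(1996)]{IN96}
R.~Impagliazzo and M.~Naor. Efficient cryptographic schemes provably as secure as subset sum. \emph{Journal of Cryptology}, 9, 1996.

\bibitem[Kalisch and B\"uhlmann(2007)]{KB07}
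M.~Kalisch and P.~B\"uhlmann. Estimating high-dimensional directed acyclic graphs with the PC-algorithm. \emph{Journal of Machine Learning Research}, 8, 2007.

\bibitem[Lin et~al.(2014)]{LUSB14}
S.~Lin, C.~Uhler, B.~Sturmfels and P.~B\"uhlmann. Hypersurfaces and their singularities in partial correlation testing. \emph{Foundations of Computational Mathematics}, 14, 2014.

\bibitem[Margaritis and Thrun(1999)]{MT99}
D.~Margaritis and S.~Thrun. Bayesian network induction via local neighborhoods. In \emph{NIPS}, 1999.

\bibitem[Meek(1995)]{M95}
C.~Meek. Strong completeness and faithfulness in Bayesian networks. In \emph{UAI}, 1995.

\bibitem[Richardson and Spirtes(2002)]{RS02}
T.~S. Richardson and P.~Spirtes. Ancestral graph Markov models. \emph{Annals of Statistics}, 30, 2002.

\bibitem[Robins et~al.(2003)]{RSSW03}
J.~M. Robins, R.~Scheines, P.~Spirtes and L.~Wasserman. Uniform consistency in causal inference. \emph{Biometrika}, 90, 2003.

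\bibitem[Spielman and Teng(2004)]{ST04}
D.~A. Spielman and S.-H. Teng. Smoothed analysis of algorithms: why the simplex algorithm usually takes polynomial time. \emph{Journal of the ACM}, 51, 2004.

\bibitem[Spirtes and Richardson(1997)]{SR97}
P.~Spirtes and T.~S. Richardson. A polynomial time algorithm for determining DAG equivalence in the presence of latent variables and selection bias. In \emph{AISTATS}, 1997.

\bibitem[Spirtes et~al.(2000)]{SGS00}
P.~Spirtes, C.~Glymour and R.~Scheines. \emph{Causation, Prediction, and Search}. MIT Press, second edition, 2000.

\bibitem[Timm and Carlson(1976)]{TC76}
N.~H. Timm and J.~E. Carlson. Part and bipartial canonical correlation analysis. \emph{Psychometrika}, 41, 1976.

\bibitem[Uhler et~al.(2013)]{URBY13}
C.~Uhler, G.~Raskutti, P.~B\"uhlmann and B.~Yu. Geometry of the faithfulness assumption in causal inference. \emph{Annals of Statistics}, 41, 2013.

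\bibitem[van~de Geer and B\"uhlmann(2013)]{GB13}
S.~van~de Geer and P.~B\"uhlmann. $\ell_0$-penalized maximum likelihood for sparse directed acyclic graphs. \emph{Annals of Statistics}, 41, 2013.

\bibitem[van Ommen and Mooij(2017)]{OM17}
T.~van Ommen and J.~M. Mooij. Algebraic equivalence of linear structural equation models. In \emph{UAI}, 2017.

\bibitem[Verma and Pearl(1990)]{VP90}
T.~Verma and J.~Pearl. Equivalence and synthesis of causal models. In \emph{UAI}, 1990.

\bibitem[Vershynin(2018)]{V18}
R.~Vershynin. \emph{High-Dimensional Probability}. Cambridge University Press, 2018.

\bibitem[Wien\"obst et~al.(2022)]{WBL22}
M.~Wien\"obst, M.~Bannach and M.~Li\'skiewicz. A new constructive criterion for Markov equivalence of MAGs. In \emph{UAI}, 2022.

\bibitem[Zhang(2008)]{Z08}
J.~Zhang. On the completeness of orientation rules for causal discovery in the presence of latent confounders and selection bias. \emph{Artificial Intelligence}, 172, 2008.

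\bibitem[Zhang and Spirtes(2003)]{ZS03}
J.~Zhang and P.~Spirtes. Strong faithfulness and uniform consistency in causal inference. In \emph{UAI}, 2003.

\end{thebibliography}

\end{document}
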